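\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prob}[theorem]{Problem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{ques}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ncl}[1]{\langle\!\langle #1 \rangle\!\rangle}

\numberwithin{equation}{section}

\title{Annulus twist and trisections of 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{57K40, 57R65, 20F05}
\keywords{Trisection; Annulus twist; Handle decomposition; Nielsen equivalence}

\begin{document}

\maketitle

\begin{abstract}
We show that Waldhausen's finiteness conjecture for Heegaard splittings fails for trisections.
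Whenever $k \ge 2$ and $g \ge k+2$, some closed $4$-manifold of trisection genus $g$
has infinitely many mutually non-diffeomorphic $(g,k)$-trisections.
The bound on $g$ is sharp.
\end{abstract}

\section{Introduction}\label{sec:intro}

All manifolds are smooth, compact, connected and oriented, and we write $X \approx X'$ when $X$ and $X'$ are diffeomorphic.
Put $Z_k = \natural^k (S^1 \times B^3)$ and $Y_k = \partial Z_k$.
A \emph{$(g; k_1, k_2, k_3)$-trisection} of a closed $4$-manifold $X$ is a decomposition $X = X_1 \cup X_2 \cup X_3$
into \emph{sectors} $X_i \approx Z_{k_i}$, any two of which meet in a handlebody of genus $g$,
and all three of which meet in the common boundary of these handlebodies.
It is a \emph{$(g,k)$-trisection} if every $k_i$ equals $k$.
Gay and Kirby~\cite{GK} proved that every closed $4$-manifold has a trisection.
The least $g$ which occurs is the \emph{trisection genus} of $X$.
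We call two trisections \emph{diffeomorphic} if some diffeomorphism takes the sectors of one to the sectors of the other.
It need not preserve the orientation or the order of the sectors.

Trisections are the $4$-dimensional counterpart of Heegaard splittings.
Waldhausen conjectured that a closed $3$-manifold has, up to homeomorphism, only finitely many Heegaard splittings of each genus,
and this was established by Johannson~\cite{Johannson} and Li~\cite{Li}.
We consider the same statement one dimension higher.

\begin{prob}\label{prob:Waldhausen}
Fix a closed $4$-manifold $X$ and an integer $g$.
Does $X$ have only finitely many trisections of genus $g$ up to diffeomorphism?
\end{prob}

The answer is yes for $g \le 2$ by work of Meier and Zupan~\cite{MZ} and of Meier, Schirmer and Zupan~\cite{MSZ}.
The latter also proved that a $(g,k)$-trisection with $g \le k+1$ is a connected sum of trisections of genus one,
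so there are only finitely many of these.
In the other direction, Islambouli~\cite{Islambouli} found, for each $k \ge 2$,
$4$-manifolds with $2^k-1$ non-diffeomorphic $(3k,k)$-trisections.
His examples are spun from Heegaard splittings of a fixed $3$-manifold~\cite{Meier},
so that construction gives only finite families.
To our knowledge, no infinite family was known.

Abe and Jong~\cite{AJ} (see also \cite{AJLO}) obtained infinitely many different handle decompositions of a single $4$-manifold with boundary.
They change an attaching circle repeatedly by a variant of Osoinach's annulus twist~\cite{Osoinach},
and they recognize the $4$-manifold by creating a $1$-handle which cancels a $2$-handle (Akbulut's carving~\cite{Akbulut}).
We give a similar construction for closed $4$-manifolds and answer Problem~\ref{prob:Waldhausen} in the negative.

\begin{theorem}\label{thm:main}
For all integers $k \ge 2$ and $g \ge k+2$,
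there is a closed $4$-manifold of trisection genus $g$ which has mutually non-diffeomorphic $(g,k)$-trisections
\[ \T_0, \ \T_1, \ \T_2, \ \dots \, . \]
\end{theorem}

Together with \cite{MSZ}, this decides for every $k \ge 2$ and every $g$ whether finiteness holds for $(g,k)$-trisections:
it holds exactly when $g \le k+1$.
The smallest example has $(g,k) = (4,2)$ and has the homology of $S^1 \times S^3$.
Our method gives nothing for $k \le 1$, and in particular we do not settle Problem~\ref{prob:Waldhausen} for simply connected manifolds.

Several ingredients are due to others.
The invariant which separates the $\T_i$ is the one introduced by Islambouli.
The use of doubles to obtain trisections of minimal genus follows Chu and Tillmann~\cite{CT}.
The fundamental group of the smallest example is Baumslag's group~\cite{Baumslag},
and it was Brunner~\cite{Brunner} who discovered that this group has infinitely many inequivalent one-relator presentations.
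We show that such presentations arise from annulus twists of one knot in a Heegaard handlebody,
and that the resulting trisections all lie on the same manifold.

Here is the plan of the paper.
Section~\ref{sec:construction} introduces ``core presentations'' of groups and turns each of them into a trisection (Theorem~\ref{thm:trisection}).
There we also construct knots $K_n \subset Y_2$ by $n$-fold annulus twists.
Section~\ref{sec:diffeo} shows that $K_n$ and $K_{2n}$ give the same closed $4$-manifold (Theorem~\ref{thm:diffeo}).
Section~\ref{sec:proof} distinguishes the trisections and proves Theorem~\ref{thm:main2}, which contains Theorem~\ref{thm:main}.
In Appendix~\ref{sec:stabilization} we use the same tools to show that two trisections of minimal genus may need arbitrarily many stabilizations to become isotopic.

\section{Construction of knots}\label{sec:construction}

\subsection{Core presentation}\label{subsec:core}

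We identify $\pi_1(Y_k) = \pi_1(Z_k)$ with the free group $F_k$ on $x_1, \dots, x_k$.
A \emph{spine} of a $3$-dimensional handlebody $V$ is a graph of which $V$ is a regular neighborhood.

\begin{definition}\label{def:core}
Let $P = \langle x_1, \dots, x_k \mid r_1, \dots, r_m \rangle$ be a presentation of a group.
A \emph{core presentation} of $P$ is a pair $(V, L)$ with the following properties.
\begin{enumerate}
\item
$V$ is one of the two handlebodies in a Heegaard splitting of $Y_k$ of genus $k+m$.
\item
$L = L_1 \cup \dots \cup L_m$ is a union of disjoint cycles in a spine of $V$.
\item
$\pi_1(V)$ has a basis $\xi_1, \dots, \xi_k, \ell_1, \dots, \ell_m$ such that
$\ell_j$ is freely homotopic in $V$ to $L_j$,
and the inclusion $V \subset Y_k$ sends $\xi_i$ to $x_i$ and $\ell_j$ to $r_j$.
\end{enumerate}
\end{definition}

Every Nielsen move on a basis of $\pi_1(V)$ is realized by sliding, flipping or permuting $1$-handles.
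Hence every automorphism of $\pi_1(V)$ is induced by a diffeomorphism of $V$ (see~\cite{McMillan}).
In particular, any basis of $\pi_1(V)$ is represented by a spine consisting of disjoint circles, each joined to the base point by an arc.

\begin{ex}\label{ex:core}
Every finite presentation $P$ has a core presentation.
Indeed, stabilize the standard Heegaard splitting of $Y_k$ a total of $m$ times, and let $V$ be one of the handlebodies.
Then $\pi_1(V)$ has a basis $x_1, \dots, x_k, e_1, \dots, e_m$ with each $e_j$ trivial in $Y_k$.
The elements $x_i$ and $\ell_j = e_j r_j$ form another basis, and we take for $L$ the circles representing the $\ell_j$ in a corresponding spine.
\end{ex}

Let $(V,L)$ be a core presentation of $P$, and frame $L$.
Let $H$ be the result of attaching $2$-handles to $Z_k$ along $L$, and $DH$ the double of $H$.
Since $H$ has no $3$-handles, $\pi_1(\partial H) \to \pi_1(H)$ is onto.
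Therefore the folding map $DH \to H$ identifies $\pi_1(DH)$ with the group presented by $P$.

\begin{theorem}\label{thm:trisection}
The manifold $DH$ has a $(k+2m, k)$-trisection such that, for each sector $X_i$,
the inclusion sends some basis of $\pi_1(X_i)$ to $x_1, \dots, x_k \in \pi_1(DH)$.
\end{theorem}
\begin{proof}
Let $\mu_j$ be a small $0$-framed meridian of $L_j$, and put $L' = L \cup \mu_1 \cup \dots \cup \mu_m$.
Then $DH$ consists of $Z_k$, the $2$-handles attached along $L'$, and the mirror copy $Z_k'$ of $Z_k$;
see \cite[Example 4.6.3]{GS}.

Let $\Gamma$ be a spine of $V$ containing $L$.
Join each $\mu_j$ to $L_j$ by a radius $\alpha_j$ of its meridian disk.
Let $V'$ be a regular neighborhood of the graph $\Gamma' = \Gamma \cup \bigcup_j (\mu_j \cup \alpha_j)$,
and $U'$ the closure of $Y_k \setminus V'$.
The part of the $j$th meridian disk which lies in $U'$ is a disk, and its boundary runs exactly once over the $1$-handle of $V'$ around $\mu_j$.
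Thus $Y_k = V' \cup U'$ is obtained from the given Heegaard splitting by $m$ stabilizations, and it has genus $k+2m$.
The components of $L'$ are disjoint cycles of $\Gamma'$.
Delete one edge from each of these cycles, and choose a maximal tree of the remaining graph containing all their other edges.
This exhibits $V'$ as a boundary connected sum of solid tori in which the components of $L'$ are the cores of distinct summands.

We now follow \cite{GK}.
Insert a collar $Y_k \times [0,1]$ between $Z_k$ and the $2$-handles, and set
\[ X_1 = Z_k, \quad X_2 = (V' \times [0,1]) \cup (\text{$2$-handles}), \quad X_3 = (U' \times [0,1]) \cup Z_k' \, . \]
The $2m$ $2$-handles cancel $2m$ of the $1$-handles of $V' \times [0,1] \approx Z_{k+2m}$, so $X_2 \approx Z_k$.
The sector $X_3$ is $Z_k'$ with a collar attached along a part of its boundary, so $X_3 \approx Z_k$.
We have $X_1 \cap X_2 = V'$ and $X_1 \cap X_3 = U'$.
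Up to a collar, $X_2 \cap X_3$ is the result of surgery on $L' \subset V'$.
It is a handlebody, because surgery on the core of a solid torus gives a solid torus.
Hence we have a $(k+2m,k)$-trisection.

The claim about bases is clear for $X_1$, and it follows for $X_3$ by applying the folding map.
Finally, $\pi_1(X_2)$ is the quotient of $\pi_1(V')$ by the components of $L'$.
This is the quotient of $\pi_1(V)$ by $\ell_1, \dots, \ell_m$, which is free on $\xi_1, \dots, \xi_k$.
\end{proof}

\subsection{Operation}\label{subsec:operation}

Let $A$ be a properly embedded annulus in a handlebody $V$.
Identify a neighborhood of $A$ with $S^1 \times [0,1] \times [0,1]$, the last coordinate being transverse to $A$.

\begin{definition}\label{def:twist}
The \emph{twist along $A$} is the diffeomorphism $\tau_A$ of $V$ given by
\[ \tau_A(\theta, s, u) = (\theta + 2\pi u, s, u) \]
on this neighborhood and by the identity elsewhere (smoothed in the usual way).
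For a link $L$ in the interior of $V$, we call $\tau_A^n(L)$ the \emph{$n$-fold annulus twist} of $L$.
\end{definition}

When $V \subset Y_k$, this is Osoinach's annulus twist along $A$.
The map $\tau_A$ need not extend over $Y_k$, so the operation may change the link type of $L$ in $Y_k$.
On the other hand, $\tau_A$ takes spines of $V$ to spines of $V$.
For this reason the genus of the associated trisection does not grow under twisting.

\subsection{Construction}\label{subsec:construction}

Take $k = 2$ and write $a, t$ for $x_1, x_2$.
Let $V \subset Y_2$ be a handlebody of the once stabilized standard Heegaard splitting.
Thus $\pi_1(V)$ has a basis $a, t, e$ with $e$ trivial in $Y_2$.
Put $f = t a e t^{-1}$.
Then $a, t, f$ is also a basis, and
\begin{equation}\label{eq:f}
f = t a t^{-1} \quad \text{in } \pi_1(Y_2) \, .
\end{equation}

By Subsection~\ref{subsec:core}, we may regard $V$ as a genus two handlebody $V_0$ carrying $a$ and $t$,
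together with a $1$-handle carrying $f$.
We may assume that both feet of this $1$-handle lie in an annulus $N \subset \partial V_0$ whose core is parallel to $a$.
Let $A \subset V$ be the annulus obtained by pushing the interior of $N$ slightly into $V_0$.
The loops $a$ and $t$ miss $A$.
The loop $f$ crosses $A$, runs over the $1$-handle, and crosses $A$ again in the opposite direction at a nearby point.
So, with a suitable direction of twisting, $\tau_A$ acts on $\pi_1(V)$ by
\begin{equation}\label{eq:action}
a \mapsto a, \qquad t \mapsto t, \qquad f \mapsto a^{-1} f a \, .
\end{equation}

The elements $a$, $t$ and $\ell = t^{-1} f t a^{-2}$ form a basis of $\pi_1(V)$.
Let $K_0$ be the circle representing $\ell$ in a corresponding spine, and define
\[ K_n = \tau_A^n(K_0) \qquad (n \ge 0) \, . \]
Further, put
\begin{equation}\label{eq:relator}
r_n = t^{-1} a^{-n} t \, a \, t^{-1} a^{n} t \, a^{-2}, \qquad P_n = \langle a, t \mid r_n \rangle \, .
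\end{equation}

\begin{lem}\label{lem:Kn}
The pair $(V, K_n)$ is a core presentation of $P_n$.
\end{lem}
\begin{proof}
The knot $K_n$ is a cycle in the image of a spine under $\tau_A^n$.
By \eqref{eq:action}, $\tau_A^n$ takes the basis $a, t, \ell$ to the basis $a$, $t$, $t^{-1} a^{-n} f a^n t a^{-2}$.
By \eqref{eq:f}, the last element maps to $r_n$ in $\pi_1(Y_2)$.
\end{proof}

Fix a spin structure on $Z_2$, and frame $K_n$ so that it extends over the $2$-handle.
Let $H_n$ be the resulting spin $4$-manifold.
We denote by $\T(n)$ the $(4,2)$-trisection of $DH_n$ given by Lemma~\ref{lem:Kn} and Theorem~\ref{thm:trisection}.

\begin{rem}\label{rem:group}
Let $n \ge 1$, and let $G_n$ be the group presented by $P_n$.
With $b = t^{-1} a^n t$, the relator $r_n$ reads $b^{-1} a b a^{-2}$.
So $G_n$ is the HNN extension of the non-abelian group $\langle a, b \mid b^{-1} a b = a^2 \rangle$
in which $t$ conjugates the infinite cyclic group $\langle a^n \rangle$ to $\langle b \rangle$.
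In particular, $G_n$ is not cyclic and hence has rank two.
The group $G_1$ is Baumslag's group.
Since $H_1(DH_n) \cong \Z$ and $\chi(DH_n) = 0$, the manifold $DH_n$ has the homology of $S^1 \times S^3$.
\end{rem}

\section{A diffeomorphism between the closed 4-manifolds}\label{sec:diffeo}

The double of a $4$-manifold $H$ is the boundary of $H \times [0,1]$, so we may move handles in dimension five.
We say that a $5$-manifold \emph{realizes} a presentation $P = \langle x_1, \dots, x_k \mid r_1, \dots, r_m \rangle$
if it is obtained from $\natural^k (S^1 \times B^4)$ by attaching $2$-handles along circles representing $r_1, \dots, r_m$.
The next lemma is a standard argument which goes back to Andrews and Curtis~\cite{AC}.

\begin{lem}\label{lem:moves}
Up to diffeomorphism, there is exactly one spin $5$-manifold $W(P)$ which realizes $P$.
It is unchanged by the following moves on $P$ and their inverses.
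\begin{enumerate}
\item[(M1)]
Replace one relator by a word which equals it modulo the normal closure of the other relators.
\item[(M2)]
Apply an automorphism of the free group to all the relators.
\item[(M3)]
Add a generator $b$ and a relator $b^{-1} w$, where $w$ is a word in the old generators.
\end{enumerate}
The diffeomorphisms induce the evident isomorphisms of fundamental groups.
\end{lem}
\begin{proof}
Homotopic links in a $4$-manifold are isotopic, so the attaching link is determined by $P$.
Each attaching circle has two framings, and a given spin structure on $\natural^k (S^1 \times B^4)$ extends for exactly one of them.
Any two such spin structures are related by twisting some $1$-handles by the generator of $\pi_1(SO(4))$,
and these diffeomorphisms induce the identity on $\pi_1$.
This proves existence and uniqueness.

The move (M1) is realized by sliding one $2$-handle over the others.
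The move (M2) is realized by sliding, flipping and permuting $1$-handles.
The move (M3) is realized by creating a cancelling pair of a $1$-handle and a $2$-handle.
In each case we obtain a handle decomposition of the spin manifold $W(P)$ which realizes the new presentation,
and uniqueness applies.
\end{proof}

Since $H_n \times [0,1]$ is spin and realizes $P_n$, we have $DH_n \approx \partial W(P_n)$.
The following theorem plays the role of the trace diffeomorphism in \cite{AJ}.
The additional twisting becomes removable once we create a $1$-handle cancelled by a $2$-handle.

\begin{theorem}\label{thm:diffeo}
For every $n \ge 1$, we have $DH_{n} \approx DH_{2n}$.
\end{theorem}
\begin{proof}
By (M3), add to $P_n$ a generator $b$ and the relator $b^{-1} t^{-1} a^n t$.
Modulo this relator, $r_n$ equals $b^{-1} a b a^{-2}$.
So (M1) gives $W(P_n) \approx W(Q_n)$, where
\[ Q_n = \langle a, b, t \mid b^{-1} t^{-1} a^n t, \ b^{-1} a b a^{-2} \rangle \, . \]
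In the same way, $W(P_{2n}) \approx W(Q_{2n})$.

Modulo the second relator of $Q_{2n}$, we have $a^{2n} = b^{-1} a^n b$.
By (M1), we may therefore replace $Q_{2n}$ with
\[ \langle a, b, t \mid b^{-1} (bt)^{-1} a^n (bt), \ b^{-1} a b a^{-2} \rangle \, . \]
The automorphism which fixes $a$ and $b$ and sends $t$ to $b^{-1} t$ turns this presentation into $Q_n$.
By (M2), we get $W(Q_{2n}) \approx W(Q_n)$.
Now take boundaries.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

For $k \ge 2$, we write the basis of $F_k$ as $a, t, x_3, \dots, x_k$, so that $r_n \in F_k$.
Let $\ncl{r_n}$ denote the normal closure of $r_n$ in $F_k$.
The trisections are distinguished by the following lemma, whose proof is postponed to Subsection~\ref{subsec:technical}.

\begin{lem}\label{lem:technical}
Let $k \ge 2$ and $n, n' \ge 1$.
If an automorphism of $F_k$ takes $\ncl{r_n}$ onto $\ncl{r_{n'}}$, then $n = n'$.
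\end{lem}

Recall from \cite{GK} that $S^1 \times S^3$ has a $(1,1)$-trisection and that $\CP$ has a $(1,0)$-trisection.
A connected sum of trisections is formed by taking boundary connected sums of the sectors, and both $g$ and $k$ add.

\begin{theorem}\label{thm:main2}
Let $n \ge 1$, $k \ge 2$ and $g \ge k+2$.
For $i \ge 0$, put
\[ M_i = DH_{2^i n} \,\#\, (k-2)(S^1 \times S^3) \,\#\, (g-k-2)\CP \, . \]
Let $\T_i$ be the $(g,k)$-trisection of $M_i$ which is the connected sum of $\T(2^i n)$ with the trisections of genus one above.
Then
\begin{enumerate}
\item
$M_0 \approx M_1 \approx M_2 \approx \cdots$,
\item
the trisections $\T_0, \T_1, \T_2, \dots$ are mutually non-diffeomorphic, and
\item
the trisection genus of $M_0$ is $g$.
\end{enumerate}
\end{theorem}
\begin{proof}
A double admits an orientation-reversing diffeomorphism,
so the diffeomorphisms in Theorem~\ref{thm:diffeo} may be taken to preserve orientations.
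This gives (1).

We have $\pi_1(M_i) = G_{2^i n} * F_{k-2}$.
Let $S$ be any sector of $\T_i$.
By Theorem~\ref{thm:trisection}, there is an identification $\pi_1(S) = F_k$ under which
\[ \ker \bigl( \pi_1(S) \to \pi_1(M_i) \bigr) = \ncl{r_{2^i n}} \, . \]
A diffeomorphism from $\T_i$ to $\T_j$ takes $S$ to a sector of $\T_j$.
It therefore induces an automorphism of $F_k$ taking $\ncl{r_{2^i n}}$ onto $\ncl{r_{2^j n}}$.
Lemma~\ref{lem:technical} forces $i = j$, which gives (2).

For (3), we use the bound of \cite{CT}.
Consider any $(g'; k_1, k_2, k_3)$-trisection of $M_0$.
Computing the Euler characteristic from this trisection and from $\T_0$, we find
\[ 2 + g' - k_1 - k_2 - k_3 = \chi(M_0) = 2 + g - 3k \, . \]
A closed $4$-manifold is obtained from any sector of a trisection by attaching handles of index at least two~\cite{GK}.
So each $k_i$ is at least the rank of $\pi_1(M_0)$.
This rank is $k$ by Remark~\ref{rem:group} and Grushko's theorem.
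Hence $g' \ge g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:main2} with $n = 1$, and transport each $\T_i$ to $M_0$ by a diffeomorphism.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:technical}}\label{subsec:technical}

We use three classical facts about free groups; see \cite[Chapters I--III]{LS}.
\begin{enumerate}
\item[(F1)]
(Magnus) If $r$ and $r'$ have the same normal closure in a free group, then $r$ is conjugate to $r'$ or to its inverse.
\item[(F2)]
(Nielsen) An automorphism of $F_2$ which acts trivially on the abelianization is inner.
\item[(F3)]
(Kurosh) The intersection of two free factors of a free group is a free factor of each of them.
\end{enumerate}
For a word $w$, let $|w|$ be the length of its cyclic reduction.
It is invariant under conjugation and inversion.
For $n \ge 1$ the word $r_n$ in \eqref{eq:relator} is cyclically reduced, and
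\begin{equation}\label{eq:length}
|r_n| = 2n + 7 \, .
\end{equation}

Put $F = \langle a, t \rangle \subset F_k$.
In the abelianization of $F$, the class of $r_n$ is $-[a]$.
An automorphism $\psi$ of $F$ with $\psi_*[a] = \pm[a]$ has a triangular matrix.
By (F2), it agrees up to an inner automorphism with
\begin{equation}\label{eq:psi}
a \mapsto a^{\varepsilon}, \qquad t \mapsto t^{\delta} a^{j}
\end{equation}
for some $\varepsilon, \delta \in \{\pm 1\}$ and $j \in \Z$.

First we show that, for $n \ge 1$, no free factor of $F$ of rank one contains $r_n$.
Otherwise $r_n$ is a power of a member of a basis of $F$.
Since $-[a]$ is a primitive class, $r_n$ is itself a member of a basis.
Then some automorphism $\psi$ of $F$ sends $a$ to $r_n$.
By \eqref{eq:psi}, $r_n$ is conjugate to $a^{\pm 1}$, contrary to \eqref{eq:length}.

Now let $\varphi$ be an automorphism of $F_k$ taking $\ncl{r_n}$ onto $\ncl{r_{n'}}$.
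By (F1), after composing with an inner automorphism we may assume that $\varphi(r_n) = r_{n'}^{\pm 1}$.
By (F3), the subgroup $F \cap \varphi(F)$ is a free factor of both $F$ and $\varphi(F)$.
It contains $r_{n'}$, so it has rank two by the previous paragraph.
Hence it equals both $F$ and $\varphi(F)$, and $\varphi$ restricts to an automorphism $\psi$ of $F$.

Since $\psi(r_n) = r_{n'}^{\pm 1}$, we have $\psi_*[a] = \pm[a]$.
Substitute \eqref{eq:psi} into \eqref{eq:relator}.
The powers $a^{\pm j}$ cancel cyclically, and we see that $\psi(r_n)$ is conjugate to
\[ t^{-\delta} a^{-\varepsilon n} t^{\delta} \, a^{\varepsilon} \, t^{-\delta} a^{\varepsilon n} t^{\delta} \, a^{-2\varepsilon} \, . \]
This word is cyclically reduced and has length $2n+7$.
By \eqref{eq:length}, we obtain $2n + 7 = 2n' + 7$, and Lemma~\ref{lem:technical} follows.
\qed

\appendix
\section{Application to stabilizations}\label{sec:stabilization}

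A \emph{stabilization} of a trisection is its connected sum with the standard $(3,1)$-trisection of $S^4$.
Any two balanced trisections of a closed $4$-manifold become isotopic after stabilizations~\cite{GK}.
Here we observe that the number of stabilizations is unbounded, even for trisections of minimal genus.

Two generating $k$-tuples of a group $G$ are \emph{Nielsen equivalent}
if the corresponding epimorphisms $F_k \to G$ differ by an automorphism of $F_k$.
Conjugating a generating tuple does not change its class.
So each sector of a $(g,k)$-trisection of $X$ determines a Nielsen class of generating $k$-tuples of $\pi_1(X)$.
As noted in \cite{Islambouli}, this class is invariant under isotopy, and a stabilization appends the entry $1$ to the tuple.
If we give up the sharp genus of Theorem~\ref{thm:main}, all Nielsen classes can be realized on one manifold.

\begin{lem}\label{lem:realize}
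Let $G = \langle y_1, \dots, y_l \mid s_1, \dots, s_m \rangle$.
There is a closed $4$-manifold $X$ with $\pi_1(X) = G$ such that every generating $k$-tuple of $G$
is determined by all three sectors of some $(3k+2m, k)$-trisection of $X$.
\end{lem}
\begin{proof}
Let $P$ be the given presentation with $l$ trivial relators added, and put $X = \partial W(P)$.
Let $(x_1, \dots, x_k)$ generate $G$.
Choose words with $x_i = v_i(y)$ and $y_j = u_j(x)$ in $G$, and consider
\[ Q = \langle x_1, \dots, x_k, y_1, \dots, y_l \mid s_1, \dots, s_m, \ x_i^{-1} v_i(y), \ y_j^{-1} u_j(x) \rangle \, , \]
where $1 \le i \le k$ and $1 \le j \le l$.
Eliminate the $x_i$ by (M1) and (M3).
The last $l$ relators then become consequences of $s_1, \dots, s_m$, so (M1) makes them trivial, and we reach $P$.
Eliminating the $y_j$ from $Q$ instead, we reach a presentation $P'$ with generators $x_1, \dots, x_k$ and $m+k$ relators.
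By Lemma~\ref{lem:moves}, $X \approx \partial W(P')$, compatibly with the identifications of the fundamental groups with $G$.
Take a core presentation of $P'$ as in Example~\ref{ex:core}, frame it so that $H$ is spin, and apply Theorem~\ref{thm:trisection}.
\end{proof}

\begin{theorem}\label{thm:stabilization}
For every $s \ge 1$, some closed $4$-manifold has two trisections of minimal genus
which remain non-isotopic after each is stabilized $s$ times.
\end{theorem}
\begin{proof}
Kapovich and Weidmann~\cite{KW} proved that for each $k \ge 2$ there is a word-hyperbolic, hence finitely presented, group $G$ of rank $k$
with two generating $k$-tuples which are not Nielsen equivalent even after $k-1$ entries $1$ are appended to each.
Take $k = s+1$, and realize the two tuples by Lemma~\ref{lem:realize}.
The two trisections have minimal genus by the argument for Theorem~\ref{thm:main2}~(3).
After $s$ stabilizations their sectors still determine different Nielsen classes.
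\end{proof}

Nielsen classes cannot distinguish infinitely many trisections when the fundamental group is cyclic.
Thus the following case of Problem~\ref{prob:Waldhausen} is not decided here.

\begin{ques}
Let $k \le 1$.
Is there a closed $4$-manifold with infinitely many mutually non-diffeomorphic $(g,k)$-trisections for some $g$?
Is there a simply connected one?
\end{ques}

\end{document}
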